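\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Chern-Simons-Higgs in temporal gauge]{A short proof of global well-posedness in energy space for the Chern-Simons-Higgs system in temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's theorem that the Chern-Simons-Higgs system on $\R^{1+2}$ is globally well-posed for finite energy data in temporal gauge. The main estimate comes from one change of variables, whose Jacobian is the symbol of the null form. The only dispersive estimate quoted is the classical $L^6$ inequality of Strichartz.
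\end{abstract}
\maketitle

\section{Introduction and main results}

On $\R^{1+2}$ with metric $\mathrm{diag}(1,-1,-1)$, the Chern-Simons-Higgs system couples a complex field $\phi$ to a real potential $A_\mu$ through
\begin{equation}\label{CSH}
F_{\mu\nu}=2\epsilon_{\mu\nu\lambda}\im(\overline\phi D^\lambda\phi),\qquad D_\mu D^\mu\phi=-\phi V'(|\phi|^2).
\end{equation}
Here $D_\mu=\partial_\mu-iA_\mu$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $\epsilon_{012}=1$. Throughout, $V$ is real and smooth on $[0,\infty)$, $V(0)=0$, and each derivative of $V$ grows at most polynomially. The model is due to Hong, Kim and Pac \cite{HKP} and to Jackiw and Weinberg \cite{JW}. Its energy is
\[
E(t)=\int_{\R^2}\Big(\sum_{\mu=0}^2|D_\mu\phi|^2+V(|\phi|^2)\Big)dx,
\]
and it is invariant under $(\phi,A_\mu)\mapsto(e^{i\chi}\phi,A_\mu+\partial_\mu\chi)$. We impose the temporal gauge $A_0=0$, write $A=(A_1,A_2)$, and prescribe
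\begin{equation}\label{data}
(\phi,\partial_t\phi,A)(0)=(\phi_0,\phi_1,a),\qquad \partial_1a_2-\partial_2a_1=2\im(\overline{\phi}_0\phi_1).
\end{equation}

Global solutions for more regular data were constructed by Chae and Choe \cite{CC} in Coulomb gauge and by Huh \cite{H} in temporal gauge. Finite energy data were treated by Selberg and Tesfahun \cite{ST} in Lorenz gauge (see also \cite{HO,SO}) and by Oh \cite{O} in Coulomb gauge. These two results do not directly give the temporal one, because the change of gauge requires a smoothing estimate for $\int\nabla A_0\,dt$. In temporal gauge, Pecher proved local well-posedness for $\phi_0\in H^\sigma$, $\sigma>\frac54$, in \cite{P1}, and reached the energy space in \cite{P}. The proof in \cite{P} combines the product theorem of D'Ancona, Foschi and Selberg \cite{AFS}, an $L^6_xL^2_t$ estimate, a bound for angles in terms of modulations, and multilinear arguments of Tao \cite{T}. Its central estimate is proved by a long case analysis.

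We reprove the results of \cite{P} without these tools. We keep the framework of \cite{P}: the Helmholtz decomposition, a contraction in spaces of $X^{s,b}$ type, and the continuation by gauge transformations that originates in \cite{ST}. The estimates are obtained differently. The curl-free part of $A$ is driven by the null form
\[
Q(u,v)=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v .
\]
If the two frequencies run over fixed circles, the symbol of $Q$ is exactly the Jacobian of their sum. This reduces the central estimate to Sobolev's inequality in the time variable, with no case distinction (Proposition \ref{null}). The action of the curl-free part on $\phi$ then needs only the Cauchy-Schwarz and triangle inequalities and the Sobolev product rule.

The change of variables is the one behind the restriction theorem for the circle of Fefferman \cite{F} and Zygmund \cite{Z}; see also \cite{BI,S}. That null forms compensate for such Jacobians is an idea of Klainerman and Machedon \cite{KM}; see also \cite{FK}. Proposition \ref{slow} is essentially Claim 6 of \cite{P}, which follows \cite{T}, and Lemma \ref{prod} is a special case of \cite{AFS}. We prove both by the Cauchy-Schwarz method of \cite{KM}. Strichartz estimates were used to bound the divergence-free part in \cite{O}.

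We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $v^\perp=(-v_2,v_1)$, $\xi\wedge\eta=\xi^\perp\cdot\eta$ and $\curl v=\partial_1v_2-\partial_2v_1$. The Helmholtz decomposition is $A=A^{df}+A^{cf}$, where $A^{df}=\nabla^\perp\Delta^{-1}\curl A$ and $A^{cf}=\nabla\Delta^{-1}\dv A$. A hat denotes the Fourier transform in $x$ or in $(t,x)$. Fix
\[
0<\epsilon\le\tfrac14,\qquad s=\tfrac12+\epsilon,\qquad w(\xi)=|\xi|^\epsilon\jb\xi^{1/2}.
\]
Let $Z=\dot H^\epsilon\cap\dot H^s\subset L^{2/(1-\epsilon)}(\R^2)$, with norm $\|f\|_Z=\||\nabla|^\epsilon f\|_{H^{1/2}}\sim\|w\widehat f\|_{L^2}$. The spaces $X^{\sigma,b}_\pm$, $X^{\sigma,b}$, $X^{\sigma,b}_{\tau=0}$ and $Y^b$ are normed by the $L^2_{\tau,\xi}$ norm of $\widehat u$ times, respectively,
\[
\jb\xi^\sigma\jb{\tau\mp|\xi|}^b,\qquad \jb\xi^\sigma\jb{|\tau|-|\xi|}^b,\qquad \jb\xi^\sigma\jb\tau^b,\qquad w(\xi)\jb\tau^b .
\]
Thus $X^{\sigma,b}$ is the space $X^{\sigma,b}_{|\tau|=|\xi|}$ of \cite{P}. We have $X^{\sigma,b}_\pm\subset X^{\sigma,b}$ for $b\ge0$, and the opposite inclusion for $b\le0$. The suffix $[0,T]$ indicates restriction to that time interval. Finally, $\phi_\pm=\frac12(\phi\mp i\jb\nabla^{-1}\partial_t\phi)$, so that $\phi=\phi_++\phi_-$.

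\begin{theorem}\label{local}
Let $\phi_0\in H^1$, $\phi_1\in L^2$ and $a\in Z$ satisfy the constraint in \eqref{data}. There are a time $T>0$, which depends on the data only through a bound for $\|\phi_0\|_{H^1}+\|\phi_1\|_{L^2}+\|a^{cf}\|_Z$, and a solution of \eqref{CSH}, \eqref{data} in temporal gauge with
\begin{equation}\label{class}
\phi\in C([0,T];H^1)\cap C^1([0,T];L^2),\qquad A^{df},A^{cf}\in C([0,T];Z).
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(a)] For $\frac12<b<\frac12+\epsilon$ one has $\phi_\pm\in X_\pm^{1,b}[0,T]$ and $A^{cf}\in Y^b[0,T]$. In particular $\nabla A^{cf}\in X_{\tau=0}^{-1/2+\epsilon,b}[0,T]$.
\item[(b)] It is the only solution in the class \eqref{class} such that $\phi_\pm\in X_\pm^{1,b}[0,T]$ for some $b>\frac12$.
\item[(c)] It depends smoothly on $(\phi_0,\phi_1,a^{cf})$. If $k\ge0$ and $\jb\nabla^k(\phi_0,\phi_1,a)\in H^1\times L^2\times Z$, then $\jb\nabla^k(\phi,\partial_t\phi,A)\in C([0,T];H^1\times L^2\times Z)$. If this holds for all $k$, the solution is smooth.
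\item[(d)] $\nabla A^{df}\in X^{-\delta,c}[0,T]$ whenever $0\le\delta<\epsilon$ and $c<\frac12+\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{global}
If moreover $V(r)\ge-\alpha^2r$ for some $\alpha>0$ and all $r\ge0$, then the solution extends to all times.
\end{theorem}

\noindent{\bf Remark.} These statements contain Theorems 1.1 and 1.2 of \cite{P}, and the uniqueness class in (b) contains the one used there. The hypothesis of \cite[Theorem 1.2]{P} is printed as $V(r)\ge\alpha^2r$, while its proof uses the weaker condition above. Part (d) is not needed for any of the other assertions.

\section{Reformulation of the problem}

Put $D=\nabla-iA$, $\rho=\im(\overline\phi\,\partial_t\phi)$ and
\[
J=\im(\overline\phi D\phi)=\im(\overline\phi\nabla\phi)-A|\phi|^2 .
\]
For $A_0=0$ the system \eqref{CSH} reads
\begin{equation}\label{temp}
\partial_tA=2J^\perp,\qquad \curl A=2\rho,\qquad \partial_t^2\phi=D\cdot D\phi-\phi V'(|\phi|^2).
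\end{equation}
Since $Z$ and $H^1$ embed in $L^4$, in the class \eqref{class} we have $D\phi\in C_tL^2$ and $\rho,J\in C_tL^{4/3}$, and the last equation makes sense in $C_tH^{-1}$. Every solution therefore satisfies
\begin{equation}\label{red}
(i\partial_t\pm\jb\nabla)\phi_\pm=\pm\tfrac12\jb\nabla^{-1}\cN,\qquad \partial_tA^{cf}=2(J^\perp)^{cf},
\end{equation}
where
\begin{gather*}
\phi=\phi_++\phi_-,\qquad \psi=i\jb\nabla(\phi_+-\phi_-),\\
A^{df}=2\nabla^\perp\Delta^{-1}\im(\overline\phi\psi),\qquad A=A^{df}+A^{cf},\\
\cN=-i\big(2A^{cf}\cdot\nabla\phi+(\dv A^{cf})\phi\big)-2iA^{df}\cdot\nabla\phi-|A|^2\phi+\phi-\phi V'(|\phi|^2).
\end{gather*}
We regard \eqref{red} as a system for $U=(\phi_+,\phi_-,A^{cf})$, with $A^{cf}$ real and curl-free, in the phase space $\mathcal D=H^1\times H^1\times Z$. By \eqref{elliptic} below, $A^{df}\in Z$ is then a continuous function of $U$.

Conversely, let $U\in C([0,T];\mathcal D)$ solve \eqref{red}. The sum and the difference of the first two equations give $\psi=\partial_t\phi$ and the wave equation in \eqref{temp}, and $\curl A=2\rho$ holds by definition. Pair the wave equation with $\zeta\phi\in C_tH^1$, where $\zeta(x)$ is a real test function, and take imaginary parts. This gives $\partial_t\rho=\dv J=\curl J^\perp$. Hence $\partial_tA^{df}=2(J^\perp)^{df}$, and \eqref{temp} holds. The constraint in \eqref{data} says that $A^{df}(0)=a^{df}$. So it suffices to solve \eqref{red}.

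We shall use three standard facts.

\smallskip
\emph{Sobolev products.} For $0<\sigma<1$ one has $\dot H^\sigma\subset L^{2/(1-\sigma)}$ and $L^{2/(2-\sigma)}\subset\dot H^{\sigma-1}$. Therefore
\begin{equation}\label{elliptic}
\|\nabla\Delta^{-1}(fg)\|_Z\lesssim\|f\|_{H^1}\|g\|_{L^2}.
\end{equation}
For $0<\sigma\le s$ the fractional Leibniz rule \cite{GO} gives
\[
\||\nabla|^\sigma(fg)\|_{L^2}\lesssim\||\nabla|^\sigma f\|_{L^{2/(1-s+\sigma)}}\|g\|_{L^{2/(s-\sigma)}}+\|f\|_{L^{2/(1-s)}}\||\nabla|^\sigma g\|_{L^{2/s}}.
\]
With Sobolev's inequality and $\|fg\|_{L^2}\le\|f\|_{L^4}\|g\|_{L^4}$, we get
\begin{equation}\label{leib}
\|fg\|_{H^\sigma}\lesssim\|f\|_Z\|g\|_{H^1}\quad(\sigma<s),\qquad \|fg\|_{H^s}\lesssim\|f\|_Z\|g\|_{H^1\cap L^\infty}.
\end{equation}

\emph{Strichartz' estimate.} Let $b>\frac12$. Then $X^{\sigma,b}\subset C_tH^\sigma\cap L^q_tH^\sigma$ for $2\le q\le\infty$, and $Y^b\subset C_tZ\cap L^\infty_tZ$. By \cite{Str} and the transfer principle, $X^{1/2,b}\subset L^6_{t,x}$. Let $P_N$, $N=1,2,4,\dots$, be Littlewood-Paley projections in $x$, where the symbol of $P_{\le N}$ equals $1$ for $|\xi|\le N$ and vanishes for $|\xi|\ge2N$. Bernstein's inequality yields
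\begin{equation}\label{str}
\|P_Nu\|_{L^6_tL^\infty_x}\lesssim N^{5/6}\|P_Nu\|_{X^{0,b}},\qquad X^{\sigma,b}\subset L^6_tL^\infty_x\quad(\sigma>\tfrac56).
\end{equation}

\emph{The linear estimate} \cite[Lemma 2.1]{GTV}. For $\frac12<b\le b'\le1$ and $T\le1$,
\begin{equation}\label{lin}
\begin{split}
\|u\|_{X^{1,b}_\pm[0,T]}&\lesssim\|u(0)\|_{H^1}+T^{b'-b}\|(i\partial_t\pm\jb\nabla)u\|_{X_\pm^{1,b'-1}[0,T]},\\
\|u\|_{Y^b[0,T]}&\lesssim\|u(0)\|_Z+T^{b'-b}\|\partial_tu\|_{Y^{b'-1}[0,T]}.
\end{split}
\end{equation}

We now prove the two bilinear estimates on which the argument rests. In convolutions we always write $(\tau,\xi)=(\tau_1,\xi_1)+(\tau_2,\xi_2)$.

\begin{prop}\label{null}
For $b>\frac12$,
\[
\big\|\jb\tau^{-\epsilon}|\xi|^{s-1}\widehat{Q(u,v)}\big\|_{L^2_{\tau,\xi}}\lesssim\|u\|_{X^{1,b}}\|v\|_{X^{1,b}}.
\]
\end{prop}

\begin{proof}
Write $\xi_j=r_je^{i\theta_j}$. The symbol of $Q$ has modulus $q=|\xi_1\wedge\xi_2|$. Since $q=|\xi_1\wedge\xi|=|\xi\wedge\xi_2|$, we have $q\le|\xi|(r_1r_2)^{1/2}$. Also $q\le r_1r_2$, so
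\begin{equation}\label{symb}
|\xi|^{s-1}q=(q/|\xi|)^{1-s}\,q^{s-1/2}\,q^{1/2}\le(r_1r_2)^{s/2}q^{1/2}.
\end{equation}
For fixed $r_1,r_2>0$ the map $(\theta_1,\theta_2)\mapsto\xi_1+\xi_2$ has Jacobian $q$. Each $\xi\ne0$ has at most two preimages, since two distinct circles meet in at most two points. Thus
\[
\iint|h(\xi_1+\xi_2)|^2\,q\,d\theta_1d\theta_2\le2\|h\|^2_{L^2(\R^2)}.
\]
Fix $\tau$ and test $|\xi|^{s-1}\widehat{Q(u,v)}(\tau,\cdot)$ against $h\in L^2(\R^2)$. Use polar coordinates for $\xi_1$ and $\xi_2$, insert \eqref{symb}, and apply Cauchy-Schwarz in $(\theta_1,\theta_2)$. The result is
\[
\big\||\xi|^{s-1}\widehat{Q(u,v)}(\tau,\cdot)\big\|_{L^2_\xi}\lesssim(G_u*G_v)(\tau),\qquad G_u(\tau)=\int_0^\infty r^{1+s/2}\|\widehat u(\tau,re^{i\theta})\|_{L^2_\theta}\,dr .
\]
Because $2b>1$ and $0<1-s<1$,
\[
\int_0^\infty\frac{r^{1+s}\,dr}{\jb r^2\jb{|\tau|-r}^{2b}}\lesssim\jb\tau^{s-1}.
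\]
Cauchy-Schwarz in $r$ therefore gives $\|\jb\tau^{(1-s)/2}G_u\|_{L^2}\lesssim\|u\|_{X^{1,b}}$. In other words, $G_u$ and $G_v$ are Fourier transforms of functions in $H^{(1-s)/2}(\R)\subset L^{2/s}(\R)$. The product of these functions lies in $L^{1/s}(\R)\subset H^{-\epsilon}(\R)$, which is the assertion.
\end{proof}

The second estimate uses an elementary fact: the part of a convex curve inside a disc of radius $r$ has length at most $2\pi r$.

\begin{prop}\label{slow}
For $b>\frac12$ one has $\|uv\|_{L^2_{t,x}}\lesssim\|u\|_{Y^b}\|v\|_{X^{0,b}}$.
\end{prop}

\begin{proof}
By Cauchy-Schwarz in the convolution, it is enough to bound
\[
\iint\frac{d\xi_1\,d\tau_1}{\jb{\tau_1}^{2b}\,w(\xi_1)^2\,\jb{|\tau-\tau_1|-|\xi-\xi_1|}^{2b}}
\]
uniformly in $(\tau,\xi)$. The integral of $w^{-2}$ over any circle, with respect to arc length, is at most a constant times $\sum_{r\in2^{\mathbb Z}}r^{1-2\epsilon}\jb r^{-1}<\infty$. Use polar coordinates centred at $\xi$. The two remaining integrals, over the radius and over $\tau_1$, are bounded because $2b>1$.
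\end{proof}

\section{Proof of Theorem \ref{local}}

Let $\mathcal E^b$ be the space $X^{1,b}_+\times X^{1,b}_-\times Y^b$, restricted to $[0,T]$. For $b>\frac12$ it embeds in $C([0,T];\mathcal D)$, uniformly in $T$.

\begin{prop}\label{fix}
Let $\frac12<b<s$ and $R>0$. There is $T\in(0,1]$ such that, for each $d\in\mathcal D$ with $\|d\|_{\mathcal D}<R$, the system \eqref{red} has a unique solution $U\in\mathcal E^b$ with $U(0)=d$. It satisfies $\|U\|_{\mathcal E^b}\lesssim R$, depends smoothly on $d$, and belongs to $\mathcal E^{b'}$ for all $b'<s$.
\end{prop}

\begin{proof}
Fix any $b'\in(b,s)$. By \eqref{lin} we have to estimate $(J^\perp)^{cf}$ in $Y^{b'-1}$ and $\cN$ in $X^{0,b'-1}$. All norms below refer to $[0,T]$, and Fourier transforms are those of extensions.

\medskip\noindent{\bf Claim 1:}
\[
\|(J^\perp)^{cf}\|_{Y^{b'-1}}\lesssim(1+\|A\|_{L^\infty_tZ})\|\phi\|^2_{X^{1,b}}.
\]
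The term $\im(\overline\phi\nabla\phi)$ in $J$ contributes $-\nabla\Delta^{-1}\im Q(\overline\phi,\phi)$. For $|\xi|\ge1$ we have $w(\xi)/|\xi|\sim|\xi|^{s-1}$. Since $b'-1\le-\epsilon$, Proposition \ref{null} applies. The part $|\xi|\le1$ is bounded in $L^2_tZ$ by $\|\overline\phi\nabla\phi\|_{L^2_tL^1_x}\lesssim\|\phi\|^2_{X^{1,b}}$. For the cubic term, two applications of \eqref{leib} and then \eqref{str} give
\[
\|A|\phi|^2\|_{L^2_tH^s}\lesssim\|A\|_{L^\infty_tZ}\|\phi\|^2_{L^4_t(H^1\cap L^\infty)}\lesssim\|A\|_{L^\infty_tZ}\|\phi\|^2_{X^{1,b}}.
\]

\medskip\noindent{\bf Claim 2:}
\[
\|A^{df}\|_{L^\infty_tZ}+\|A^{df}\|_{L^3_tL^\infty_x}\lesssim\|\phi\|_{X^{1,b}}\|\psi\|_{X^{0,b}}.
\]
The first bound is \eqref{elliptic}, and it also controls $P_1A^{df}$ in $L^\infty_{t,x}$. For $N\ge2$ write
\[
P_N(\overline\phi\psi)=P_N(P_{\le N}\overline\phi\cdot P_{\le4N}\psi)+P_N(P_{>N}\overline\phi\cdot\psi).
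\]
By Bernstein's inequality and \eqref{str}, the $L^3_tL^\infty_x$ norm of this is at most a constant times
\[
\|\phi\|_{L^6_tL^\infty_x}\|P_{\le4N}\psi\|_{L^6_tL^\infty_x}+N\|P_{>N}\phi\|_{L^6_tL^\infty_x}\|\psi\|_{L^6_tL^2_x}\lesssim N^{5/6}\|\phi\|_{X^{1,b}}\|\psi\|_{X^{0,b}}.
\]
The operator $\nabla^\perp\Delta^{-1}$ gains $N^{-1}$, so we can sum over $N$.

\medskip\noindent{\bf Claim 3:}
\[
\|2A^{cf}\cdot\nabla\phi+(\dv A^{cf})\phi\|_{X^{0,b'-1}}\lesssim\|A^{cf}\|_{Y^b}\|\phi\|_{X^{1,b}}.
\]
Let $(\tau_1,\xi_1)$ be the frequency of $A^{cf}$ and $(\tau_2,\xi_2)$ that of $\phi$. The symbol of the left side has modulus $|\xi+\xi_2|$. With $L=\jb{|\tau|-|\xi|}$ and $L_2=\jb{|\tau_2|-|\xi_2|}$, the triangle inequality gives $|\xi|\le L+|\tau_1|+L_2+|\xi_2|$. So either $|\xi|\le2|\xi_2|$ or $|\xi|\lesssim L(\jb{\tau_1}+L_2)$. As $0<1-b'<\frac12$, it follows that
\[
|\xi+\xi_2|\,L^{b'-1}\lesssim|\xi_2|+|\xi|^{b'}\jb{\tau_1}^{1/2}+|\xi|^{b'}L_2^{1/2}.
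\]
Replace the Fourier transforms of $A^{cf}$ and $\phi$ by their moduli, which does not change the norms on the right of the claim. The first term is covered by Proposition \ref{slow}. By \eqref{leib} with $\sigma=b'$, the other two contribute at most
\[
\|A^{cf}\|_{Y^{1/2}}\|\phi\|_{L^\infty_tH^1}+\|A^{cf}\|_{L^\infty_tZ}\|\phi\|_{X^{1,1/2}},
\]
and the claim follows.

\medskip
The remaining terms of $\cN$ lie in $L^2_{t,x}\subset X^{0,b'-1}$. Indeed,
\[
\|A^{df}\cdot\nabla\phi\|_{L^2_{t,x}}\le\|A^{df}\|_{L^3_tL^\infty_x}\|\nabla\phi\|_{L^6_tL^2_x},
\]
and $Z\subset L^{4/(1-2\epsilon)}$, $H^1\subset L^{1/\epsilon}$ give $\||A|^2\phi\|_{L^2_x}\lesssim\|A\|_Z^2\|\phi\|_{H^1}$. Finally, $H^1\subset L^p$ for $2\le p<\infty$. By the growth assumption on $V$, the map $\phi\mapsto\phi-\phi V'(|\phi|^2)$ is therefore smooth from $H^1$ to $L^2$, with all derivatives bounded on bounded sets.

Apart from this last map, all terms are real-multilinear in $U$, and the proofs above bound the corresponding multilinear forms. Let $\Gamma_d(U)$ solve the linear equations \eqref{red} with data $d$ and with right sides formed from $U$. Then $\Gamma_d(U)\in\mathcal E^b$ is smooth in $(d,U)$, and \eqref{lin} gives
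\[
\|\Gamma_d(U)\|_{\mathcal E^b}\le C\|d\|_{\mathcal D}+T^{b'-b}K(\|U\|_{\mathcal E^b}),\qquad \|\Gamma_d'(U)\|\le T^{b'-b}K(\|U\|_{\mathcal E^b})
\]
for an increasing function $K$ independent of $T$. For small $T=T(R)$, the map $\Gamma_d$ is a contraction of the ball of radius $2CR$. Its fixed point is smooth in $d$ by the implicit function theorem. Any two solutions in $\mathcal E^b$ lie in a common ball, so they agree on successive short intervals and hence on $[0,T]$. Since the estimates of the right sides hold for every $b'\in(b,s)$, \eqref{lin} also gives $U\in\mathcal E^{b'}$.
\end{proof}

By Section 2, this proves existence, part (a) and smooth dependence. For (b) we may assume $b<s$. Claim 1 and \eqref{lin} then show that $A^{cf}\in Y^b[0,T]$, so Proposition \ref{fix} applies.

For the rest of (c) we use the familiar device of differentiating along translations. The map $S:d\mapsto(\phi,\partial_t\phi,A)\in C([0,T];H^1\times L^2\times Z)$ is smooth and commutes with the spatial translations $\mathcal T_h$. Suppose that $\jb\nabla^nd\in\mathcal D$ for an integer $n$. Then $h\mapsto\mathcal T_hd$ is $C^n$, and so is $h\mapsto S(\mathcal T_hd)=\mathcal T_hS(d)$. This is the assertion for $k=n$. By the chain rule, $\partial^\beta S(d)$ for $|\beta|\le n$ is a smooth function of $(\partial^{\beta'}d)_{|\beta'|\le n}$. Hence, for small $h$,
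\[
\|(\mathcal T_h-1)\partial^\beta S(d)\|\lesssim\sum_{|\beta'|\le n}\|(\mathcal T_h-1)\partial^{\beta'}d\|_{\mathcal D}.
\]
Squaring and integrating against $|h|^{-2-2\gamma}dh$ gives the assertion for $k=n+\gamma$, $0<\gamma<1$. Regularity in time follows from \eqref{temp}.

It remains to prove (d). The components of $\nabla A^{df}$ are obtained from $\im(\overline\phi\psi)$ by bounded Fourier multipliers. By (a), it suffices to apply the following lemma with $\frac12+\delta<b<s$.

\begin{lemma}\label{prod}
Let $0\le\delta<\frac12$ and $\delta+\frac14\le c<\delta+\frac12<b$. Then
\[
\|uv\|_{X^{-\delta,c}}\lesssim\|u\|_{X^{1,b}}\|v\|_{X^{0,b}}.
\]
\end{lemma}

\begin{proof}
We may assume that $\widehat u,\widehat v\ge0$ and that $\pm_j\tau_j\ge0$ on their supports. Put
\[
L_j=\jb{|\tau_j|-|\xi_j|},\qquad \Phi=\pm_1|\xi_1|\pm_2|\xi_2|,\qquad \Omega=\big||\Phi|-|\xi|\big|.
\]
Then $\jb{|\tau|-|\xi|}^c\lesssim L_1^c+L_2^c+\Omega^c1_{\Omega\ge1}$.

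The estimate $\|fg\|_{L^2}\lesssim\|f\|_{X^{\sigma,b_1}}\|g\|_{X^{0,b_2}}$ holds for $(\sigma,b_1,b_2)=(\frac78,b,b)$ by \eqref{str}. It holds for $(\sigma,0,b)$ and $(\sigma,b,0)$ with any $\sigma>1$ by Sobolev's inequality. Interpolation gives it for $(1,b-c,b)$ and $(1,b,b-c)$. This disposes of $L_1^c$ and $L_2^c$, and leaves the symbol $m=\jb\xi^{-\delta}\Omega^c1_{\Omega\ge1}$.

For fixed $\xi\neq0$, regard $\Phi$ as a function of $\xi_1$ and put $\vartheta=|\nabla_{\xi_1}\Phi|\le2$. Almost all level sets of $\Phi$ are ellipses or branches of hyperbolas, hence convex curves. By the coarea formula, for any disc $B$ of radius $r$,
\[
\int_B\int_\R\frac{\vartheta\,d\tau_1\,d\xi_1}{L_1^{2b}L_2^{2b}}\lesssim\int_B\frac{\vartheta\,d\xi_1}{\jb{\tau-\Phi}^{2b}}\lesssim r .
\]
Cauchy-Schwarz now shows that
\begin{equation}\label{trans}
\Big\|\iint\vartheta^{1/2}\,\widehat u(\tau_1,\xi_1)\widehat v(\tau_2,\xi_2)\,d\tau_1d\xi_1\Big\|_{L^2_{\tau,\xi}}\lesssim r^{1/2}\|u\|_{X^{0,b}}\|v\|_{X^{0,b}}
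\end{equation}
if $\xi_1$ is restricted to $B$. The same bound holds if instead $|\xi|\le r$. To see this, cut both spatial frequencies into squares of side $r$; each square then interacts with boundedly many others.

Since $\vartheta$ is the distance between the unit vectors $\pm_j\xi_j/|\xi_j|$, we have
\begin{equation}\label{res}
\Omega\,(|\Phi|+|\xi|)=\big|\Phi^2-|\xi|^2\big|=|\xi_1||\xi_2|\vartheta^2 .
\end{equation}
If $|\xi_1|\le|\xi|$, then \eqref{res} gives $\Omega\lesssim|\xi_1|\vartheta^2\lesssim|\xi|$. Hence $m\lesssim\Omega^{c-\delta}\lesssim|\xi_1|^{c-\delta}\vartheta^{1/2}$. By \eqref{trans}, the dyadic piece $\jb{\xi_1}\sim N$ contributes $N^{c-\delta-1/2}\|u\|_{X^{1,b}}\|v\|_{X^{0,b}}$, which is summable.

If $|\xi_1|>|\xi|$, then \eqref{res} gives $\Omega\lesssim|\xi_1|\vartheta$. Hence $m\lesssim\jb\xi^{-\delta}|\xi_1|^{1/2+\delta}\vartheta^{1/2}$. By \eqref{trans}, the piece with $\jb\xi\sim M$ and $\jb{\xi_1}\sim N\gtrsim M$ contributes
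\[
(M/N)^{1/2-\delta}\|P_Nu\|_{X^{1,b}}\|v\|_{X^{0,b}}.
\]
Sum over $N$ and take the $\ell^2$ norm in $M$, using Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{global}}

The argument is that of \cite{ST,P}. We carry it out for smooth solutions, meaning those whose data satisfy the hypothesis of (c) for all $k$, and then pass to the limit. We treat positive times; negative times are handled in the same way. Fix $T_0>0$. The constants $K,K_1,\dots$ below depend on the solution only through $T_0$ and a bound for $\|U(0)\|_{\mathcal D}$.

Consider a smooth solution on a subinterval $[0,T_*)$ of $[0,T_0]$. From $\partial_tD\phi=D\partial_t\phi-i(\partial_tA)\phi$ and \eqref{temp},
\[
E'(t)=-2\int J\cdot\partial_tA\,dx=-4\int J\cdot J^\perp dx=0.
\]
The assumption on $V$ gives $\|\partial_t\phi\|_{L^2}^2+\|D\phi\|_{L^2}^2\le|E(0)|+\alpha^2\|\phi\|_{L^2}^2$. Moreover $\frac d{dt}\|\phi\|^2_{L^2}\le\|\phi\|^2_{L^2}+\|\partial_t\phi\|^2_{L^2}$. By Gronwall's lemma,
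\begin{equation}\label{I}
\|\phi\|_{L^2}+\|\partial_t\phi\|_{L^2}+\|D\phi\|_{L^2}\le K.
\end{equation}
The diamagnetic inequality $|\nabla|\phi||\le|D\phi|$ then gives $\|\phi\|_{L^4}\lesssim K$, and so $\|A^{df}\|_{L^4}\lesssim\|\rho\|_{L^{4/3}}\lesssim K^2$. Since $\nabla\phi=D\phi+iA\phi$, we obtain
\begin{equation}\label{M}
\|U(t)\|_{\mathcal D}\le K_1\big(1+\|A^{cf}(t)\|_Z\big).
\end{equation}

To bound $A^{cf}$, fix $t_0<T_*$ and choose a real function $\chi(x)$ with $\nabla\chi=-A^{cf}(t_0)$. All derivatives of $\chi$ of positive order are bounded. Hence $(e^{i\chi}\phi,A+\nabla\chi)$ is again a smooth solution in temporal gauge. Its half waves lie in $C^1_tH^2$, so it belongs to the uniqueness class. It satisfies \eqref{I}, and therefore \eqref{M}, with the same constants. The curl-free part of its potential is $A^{cf}(t)-A^{cf}(t_0)$, which vanishes at $t_0$. Its data at $t_0$ thus have norm at most $K_1$, and Proposition \ref{fix} yields
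\[
\|A^{cf}(t)-A^{cf}(t_0)\|_Z\le K_2\qquad\text{for } t_0\le t\le t_0+T_1,\ t<T_*,
\]
where $T_1>0$ and $K_2$ depend only on $K_1$. Adding at most $1+T_0/T_1$ such increments and using \eqref{M}, we find $\|U(t)\|_{\mathcal D}\le K_3$. By Theorem \ref{local}, smooth solutions therefore exist on all of $[0,T_0]$ and obey this bound.

For general $d\in\mathcal D$, mollification gives smooth data $d_n\to d$ with $\|d_n\|_{\mathcal D}\le\|d\|_{\mathcal D}$. The corresponding solutions are bounded by $K_3$ on $[0,T_0]$. Apply Proposition \ref{fix} with $R=K_3+1$ on finitely many consecutive intervals. By continuous dependence, these solutions converge in $C([0,T_0];\mathcal D)$, and the limit continues the solution with data $d$. Since $T_0$ was arbitrary, the proof is complete. \qed

\begin{thebibliography}{9999}
\bibitem[AFS]{AFS} P. D'Ancona, D. Foschi and S. Selberg: {\sl Product estimates for wave-Sobolev spaces in 2+1 and 1+1 dimensions}. Contemp. Math. 526 (2010), 125--150.
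\bibitem[BI]{BI} J. Bennett and M. Iliopoulou: {\sl A multilinear Fourier extension identity on $\R^n$}. arXiv:1701.06099.
\bibitem[CC]{CC} D. Chae and K. Choe: {\sl Global existence in the Cauchy problem of the relativistic Chern-Simons-Higgs theory}. Nonlinearity 15 (2002), 747--758.
\bibitem[F]{F} C. Fefferman: {\sl Inequalities for strongly singular convolution operators}. Acta Math. 124 (1970), 9--36.
\bibitem[FK]{FK} D. Foschi and S. Klainerman: {\sl Bilinear space-time estimates for homogeneous wave equations}. Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 211--274.
\bibitem[GTV]{GTV} J. Ginibre, Y. Tsutsumi and G. Velo: {\sl On the Cauchy problem for the Zakharov system}. J. Funct. Anal. 151 (1997), 384--436.
\bibitem[GO]{GO} L. Grafakos and S. Oh: {\sl The Kato-Ponce inequality}. Comm. Partial Differential Equations 39 (2014), 1128--1157.
\bibitem[HKP]{HKP} J. Hong, Y. Kim and P.Y. Pac: {\sl Multivortex solutions of the abelian Chern-Simons-Higgs theory}. Phys. Rev. Lett. 64 (1990), 2230--2233.
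\bibitem[H]{H} H. Huh: {\sl Local and global solutions of the Chern-Simons-Higgs system}. J. Funct. Anal. 242 (2007), 526--549.
\bibitem[HO]{HO} H. Huh and S.-J. Oh: {\sl Low regularity solutions to the Chern-Simons-Dirac and the Chern-Simons-Higgs equations in the Lorenz gauge}. arXiv:1209.3841.
\bibitem[JW]{JW} R. Jackiw and E.J. Weinberg: {\sl Self-dual Chern-Simons vortices}. Phys. Rev. Lett. 64 (1990), 2234--2237.
\bibitem[KM]{KM} S. Klainerman and M. Machedon: {\sl Space-time estimates for null forms and the local existence theorem}. Comm. Pure Appl. Math. 46 (1993), 1221--1268.
\bibitem[O]{O} S.-J. Oh: {\sl Finite energy global well-posedness of the Chern-Simons-Higgs equations in the Coulomb gauge}. arXiv:1310.3955.
\bibitem[P]{P} H. Pecher: {\sl Global well-posedness in energy space for the Chern-Simons-Higgs system in temporal gauge}. arXiv:1502.06228.
\bibitem[P1]{P1} H. Pecher: {\sl Low regularity local well-posedness for the Chern-Simons-Higgs system in temporal gauge}. arXiv:1401.0145.
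\bibitem[S]{S} S. Selberg: {\sl Bilinear Fourier restriction estimates related to the 2d wave equation}. arXiv:1003.5978.
\bibitem[SO]{SO} S. Selberg and D. Oliveira da Silva: {\sl A remark on unconditional uniqueness in the Chern-Simons-Higgs model}. Differential Integral Equations 28 (2015), 333--346.
\bibitem[ST]{ST} S. Selberg and A. Tesfahun: {\sl Global well-posedness of the Chern-Simons-Higgs equations with finite energy}. Discrete Contin. Dyn. Syst. 33 (2013), 2531--2546.
\bibitem[Str]{Str} R.S. Strichartz: {\sl Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}. Duke Math. J. 44 (1977), 705--714.
\bibitem[T]{T} T. Tao: {\sl Local well-posedness of the Yang-Mills equation in the temporal gauge below the energy norm}. J. Differential Equations 189 (2003), 366--382.
\bibitem[Z]{Z} A. Zygmund: {\sl On Fourier coefficients and transforms of functions of two variables}. Studia Math. 50 (1974), 189--201.
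\end{thebibliography}
\end{document}
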